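\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\def\rmlt#1{\mathrm{RMlt}(#1)}
\def\dis#1{\mathrm{Dis}(#1)}
\def\var#1{\mathrm{Var}(#1)}
\def\gen#1{\langle #1\rangle}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\W{\mathcal W}

\begin{document}

\title{The finite basis problem for latin quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Oates--Powell theorem fails for self-distributive quasigroups, or latin quandles: there is a finite latin quandle whose identities have no finite basis, and no basis in finitely many variables. On the other hand, a finite latin quandle is finitely based if the order of its right translations is coprime to the order of a point stabilizer in its displacement group. No finite latin quandle is inherently nonfinitely based.
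\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A \emph{quandle} is an idempotent binary algebra $(Q,\cdot)$ in which every \emph{right translation} $R_x:y\mapsto y\cdot x$ is an automorphism. It is \emph{latin} if the left translations $L_x:y\mapsto x\cdot y$ are bijective, too. Latin quandles are thus the quasigroups satisfying
\[
(x\cdot y)\cdot z=(x\cdot z)\cdot(y\cdot z).
\]
Their theory, surveyed in \cite{Sta}, is largely a part of group theory, because the mapping $x\mapsto R_x$ identifies a latin quandle with a conjugacy class.

An algebra is \emph{finitely based} if all its identities follow from finitely many of them. Oates and Powell \cite{OP} proved that every finite group is finitely based. The subject of this paper is the corresponding question for self-distributive quasigroups: \emph{is every finite latin quandle finitely based?}

\medskip

Some restriction on the quasigroup is certainly needed. Following Polin's example of a finite nonassociative ring with no finite basis \cite{Pol}, Vaughan-Lee found such a loop \cite{VL}, and Bryant found such a group with one distinguished element \cite{Bry}. But there are reasons to expect that latin quandles behave well. Distributive quasigroups are affine over commutative Moufang loops, and finite commutative Moufang loops are finitely based \cite{Eva}. The right translations of a finite latin quandle generate a solvable group \cite{Ste}. Its congruences and their commutators are governed by normal subgroups of this group \cite{BS}. Moreover, a finite nilpotent latin quandle is a direct product of quandles of prime power order \cite{BS}, so it is finitely based by a theorem of Freese and McKenzie \cite[Chapter 14]{FM}. To our knowledge, neither a general finite basis theorem beyond the nilpotent case nor a counterexample has been available.

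\medskip

Our main result, Theorem \ref{Th:Main}, answers the question in the negative. The counterexample has order $2^{166}\cdot 5^4$. Latin quandles of prime power order are nilpotent \cite{BS}, so the number of prime divisors cannot be lowered. Theorem \ref{Th:Positive} shows that the failure is a non-coprime phenomenon. It gives a finite basis under an arithmetical condition that places no restriction on nilpotence or solvable length.

\subsection{Summary of results}

In Section \ref{Sc:Base} we describe a latin quandle of order $100$, together with a linear representation in characteristic $2$. In Section \ref{Sc:Extension} we extend it by a Heisenberg group, twist the right translations by an involution central in the point stabilizer, and check that the resulting quandle $C$ is latin (Proposition \ref{Pr:Latin}).

Section \ref{Sc:Main} contains the counterexample. We exhibit pairs of terms whose difference in $C$ depends only on the images of the variables in a four-element quotient, and is a function of arbitrarily large degree (Lemma \ref{Lm:Terms}). Such differences cancel in a suitable central product of two copies of $C$. A parity argument shows that the resulting identities do not follow from identities in a bounded number of variables. The use of such difference functions is familiar from work on nilpotent loops \cite{KM,May}, and it is well known that functions of unbounded degree yield infinite chains of closed function sets when the source and target have the same characteristic, see e.g.\ \cite{MW}. Our task is to realize them in a self-distributive quasigroup. Sections \ref{Sc:Base}--\ref{Sc:Main} use only elementary group theory and linear algebra.

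In Section \ref{Sc:Positive} we prove the positive results (Proposition \ref{Pr:Inherent}, Theorem \ref{Th:Positive} and Corollary \ref{Cr:Positive}). The last step follows the Kov\'acs--Newman proof of the Oates--Powell theorem \cite{KN}. The additional difficulty is that a quandle identity speaks only about boundedly many right translations, and not about arbitrary elements of the group they generate.

\subsection{Terminology and notation}

Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A conjugacy class is regarded as a quandle with $x\cdot y=x^y$. For a latin quandle $Q$ put
\[
\rmlt Q=\gen{R_x:x\in Q},\qquad \dis Q=\gen{R_x^{-1}R_y:x,y\in Q}.
\]
We have $R_x^{\,g}=R_{x^g}$ for $g\in\rmlt Q$. The \emph{displacement group} $\dis Q$ is transitive on $Q$ and normal in $\rmlt Q$, the quotient is generated by the image of any $R_e$, and $R_e$ is central in the stabilizer $\rmlt Q_e$, see \cite[Proposition 2.1 and Lemma 5.1]{HSV}. The common order of the right translations is the \emph{type} of $Q$. If $\dis Q_e=1$, then $Q$ is \emph{principal}.

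We write $\var Q$ for the variety generated by $Q$. In a finite quasigroup both divisions are term operations, since translations have finite order. So it does not matter whether they are included in the language, and we use multiplication only. For the same reason, subquandles, quotients and finite direct products of finite latin quandles are latin.

\section{A latin quandle of order $100$}\label{Sc:Base}

Let $\K=\F_{16}$ and $P=\F_4\subseteq\K$. Fix elements $\omega\in P$ and $\theta\in\K$ of multiplicative orders $3$ and $5$. Let $B$ be the group of the twelve affine permutations $i\mapsto\lambda i+b$ of $P$. For $a\in P$ define $\tau_a\in B$ by
\[
i^{\tau_a}=\omega i+(1-\omega)a.
\]
Then $\tau_a^{\,\sigma}=\tau_{a^\sigma}$ for $\sigma\in B$, and $P$ is a latin quandle with $a\cdot b=a^{\tau_b}$.

Let $A$ be the elementary abelian group of order $5^4$ with basis $\{\delta_a:a\in P\}$. Its elements are written as $d=\prod_a\delta_a^{\,d_a}$ with $d_a\in\F_5$. Form the semidirect product $T=A\rtimes B$ with $\delta_a^{\,\sigma}=\delta_{a^\sigma}$. Let $\lambda:T\to P^*$ be the homomorphism that returns the slope of the $B$-component.

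\begin{construction}
Let $X$ be the conjugacy class in $T$ of the element $x_0=\tau_0\delta_0$ of order $15$. It consists of the elements
\[
(\tau_a\delta_a)^d=\tau_a\delta_a[\tau_a,d],\qquad a\in P,\ d\in A.
\]
Sending such an element to $a$ defines a quandle homomorphism $\pi:X\to P$.
\end{construction}

The commutators $[\tau_a,d]$ form the subgroup $A_a=\{d\in A: d_a=0,\ \sum_i d_i=0\}$ of order $25$, so $|X|=100$. The centralizer $C_A(\tau_a)$ consists of those $d$ whose coordinates $d_i$, $i\ne a$, are equal. We also record that
\begin{equation}\label{Eq:Base}
C_T(x_0)=\gen{\tau_0}\,C_A(\tau_0),\qquad x^6=\delta_{\pi(x)}\quad\text{for }x\in X.
\end{equation}

\begin{lemma}\label{Lm:X}
The quandle $X$ is latin.
\end{lemma}

\begin{proof}
Suppose that $x^y=x^{y'}$. Since $P$ is latin, $\pi(y)=\pi(y')=b$, say, so $y'=yd$ with $d\in A_b$. Then $d$ centralizes $x^y$, and hence $\tau_c$, where $c=\pi(x^y)$. Thus there is $r\in\F_5$ with $d_i=r$ for $i\neq c$ and $d_c=-3r$. From $d_b=0$ we get $r=0$, that is, $y=y'$.
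\end{proof}

We let $T$ act on the space of row vectors $\K^{12}$, with basis $e_{ij}$ indexed by the ordered pairs of distinct elements of $P$, by
\[
e_{ij}\,d=\theta^{\,d_i-d_j}e_{ij}\quad(d\in A),\qquad e_{ij}\,\sigma=e_{i^\sigma j^\sigma}\quad(\sigma\in B).
\]
An element of $T$ and its monomial matrix will be denoted by the same letter. The six pairs that avoid $a\in P$ form two orbits of $\gen{\tau_a}$, namely
\[
O_a=\{(i,i^{\tau_a}):i\ne a\}
\]
and the set $O_a'$ of the reversed pairs. Note that $O_a^{\,\sigma}=O_{a^\sigma}$ for $\sigma\in B$.

\begin{lemma}\label{Lm:Pairing}
Let $x,y\in X$ and $\mu\in P^*$. The pairing $(\alpha,\beta)\mapsto\alpha\beta$ between the space of rows $\alpha$ with $\alpha x=\mu\alpha$ and the space of columns $\beta$ with $y\beta=\mu\beta$ is nondegenerate. Both spaces have dimension $2$.
\end{lemma}

\begin{proof}
Let $a=\pi(x)$ and $b=\pi(y)$. As $\mu^3=1$, a row in the first space is fixed by $x^6=\delta_a$, so it is supported on $O_a\cup O_a'$. On the span of each of these two orbits, $x$ permutes the three coordinate axes cyclically and $x^3=\delta_a^3$ is trivial. Hence the first space has a basis of two vectors whose supports are exactly $O_a$ and $O_a'$. Likewise, the second space has a basis with supports $O_b$ and $O_b'$.

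If $a\ne b$, only two pairs $(i,j)$ and $(j,i)$ avoid both $a$ and $b$, and each of the four orbits contains exactly one of them. The matrix of the pairing then has exactly one nonzero entry in each row and each column.

If $a=b$, the matrix of the pairing is diagonal. Write $x=(\tau_a\delta_a)^d$ and $y=(\tau_a\delta_a)^{d'}$. Let $\alpha$, $\beta$ be row and column $\mu$-eigenvectors of $\tau_a\delta_a$ supported on the same orbit. The product $\alpha_{ij}\beta_{ij}$ is constant on that orbit, and we scale it to $1$. The corresponding diagonal entry is $(\alpha d)(d'^{-1}\beta)$, a sum of three fifth roots of unity in characteristic $2$. If two of them coincide, the sum equals the third. If they are distinct, it equals the sum of the remaining two fifth roots. In both cases it is nonzero.
\end{proof}

\section{An extension by a Heisenberg group}\label{Sc:Extension}

Let $E$ be the group of all triples $(\alpha,\beta,z)$, where $\alpha\in\K^{12}$ is a row, $\beta\in\K^{12}$ is a column and $z\in\K$, with multiplication
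\[
(\alpha,\beta,z)(\alpha',\beta',z')=(\alpha+\alpha',\,\beta+\beta',\,z+z'+\alpha\beta').
\]
Conjugation within $E$ does not change the first two components. The group $T$ acts on $E$ by automorphisms via
\[
(\alpha,\beta,z)^g=(\lambda(g)\,\alpha g,\ g^{-1}\beta,\ \lambda(g)z),
\]
and we set $H=E\rtimes T$.

\begin{construction}
Let $v=(\alpha^0,\beta^0,0)\in E$, where $\alpha^0_{ij}=i-j$ and $\beta^0_{ij}=1$ for $(i,j)\in O_0$, and all other coordinates are zero. Let $C$ be the conjugacy class of $\zeta=x_0v$ in $H$.
\end{construction}

Reduction modulo $E$ gives a homomorphism $C\to X$, $x\mapsto\bar x$, and we write $\pi(x)$ for $\pi(\bar x)$. The next lemma says that $v$ is central in a point stabilizer of the action of $H$ on $x_0^{H}$. In the language of \cite{HSV}, the elements $x_0$ and $\zeta$ therefore give quandle folders over the same transitive group.

\begin{lemma}\label{Lm:Centralizer}
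The element $v$ is an involution in the center of $C_H(x_0)$. Consequently, $\zeta$ has order $30$, $\zeta^{15}=v$, $C_H(\zeta)=C_H(x_0)$ and $|C|=100\cdot16^{21}$.
\end{lemma}

\begin{proof}
We have $C_H(x_0)=C_T(x_0)C_E(x_0)$. The group $C_E(x_0)$ consists of the triples $(\alpha,\beta,0)$ with $\alpha x_0=\omega^{-1}\alpha$ and $x_0\beta=\beta$, so it has order $16^4$ by Lemma \ref{Lm:Pairing}. Any such row and column satisfy $\alpha\beta=\alpha x_0\beta=\omega^{-1}\alpha\beta$, that is, $\alpha\beta=0$. Hence $C_E(x_0)$ is elementary abelian.

The group $C_A(\tau_0)$ fixes every $e_{ij}$ with $(i,j)\in O_0$, and we have $\alpha^0\tau_0=\omega^{-1}\alpha^0$ and $\tau_0\beta^0=\beta^0$. By \eqref{Eq:Base}, $C_T(x_0)$ centralizes $v$. In particular, $v\in C_E(x_0)$, and the first claim follows. The rest follows from $x_0=\zeta^{16}$ and $|E|=16^{25}$.
\end{proof}

\begin{proposition}\label{Pr:Latin}
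The quandle $C$ is latin.
\end{proposition}

\begin{proof}
Suppose that $x^y=x^{y'}=w$ with $x,y,y'\in C$. Lemma \ref{Lm:X} gives $\bar y=\bar y'$. Since $C_H(\zeta)$ contains $C_T(x_0)$, elements of $C$ with the same image in $X$ are conjugate under $E$. So $y'=y^u$ for some $u=(\alpha,\beta,z)\in E$, and
\[
y^{-1}y'=(u^{-1})^yu=(\alpha_1,\beta_1,z_1),\qquad\text{where }\alpha_1=\alpha(1-\omega\bar y),\quad\beta_1=(1-\bar y^{-1})\beta.
\]
This element commutes with $w$, whence $\alpha_1\bar w=\omega^{-1}\alpha_1$ and $\bar w\beta_1=\beta_1$. But $\alpha_1$ annihilates all column $\omega^{-1}$-eigenvectors of $\bar y$, and $\beta_1$ is annihilated by all rows fixed by $\bar y$. Lemma \ref{Lm:Pairing} yields $\alpha_1=0$ and $\beta_1=0$. Finally, $w$ conjugates $(0,0,z_1)$ to $(0,0,\omega z_1)$, so $z_1=0$ and $y=y'$.
\end{proof}

For $x\in C$ and $z\in\K$, we abbreviate the group product $x(0,0,z)$ to $x+z$. Then
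\begin{equation}\label{Eq:Shift}
x^{(0,0,z)}=x+(1-\omega)z.
\end{equation}
It follows that $x+z\in C$ for all $z$. We obtain a free action of $(\K,+)$ on $C$ that preserves $\pi$ and satisfies
\begin{equation}\label{Eq:Central}
(x+z)\cdot(y+z')=x\cdot y+\omega z+(1-\omega)z'.
\end{equation}

\section{A latin quandle with no finite basis}\label{Sc:Main}

Define words in the right translations by the variables $x,y_1,y_2,\dots$ recursively by
\[
U_0=R_x^{15},\qquad U_n=U_{n-1}\,R_{y_n}^{24}\,U_{n-1}\,R_{y_n}^{6}.
\]
Let $q_n(x,y_1,\dots,y_n)$ be the term obtained by applying $U_n^2$ to $x$. Put $\eta=(1+\theta)(1+\theta^{-1})\ne0$, and define $f_n:P^{n+1}\to\K$ by
\[
f_n(a,c_1,\dots,c_n)=\eta^n\sum_{\substack{(i,j)\in O_a\\ c_1,\dots,c_n\in\{i,j\}}}(i-j).
\]

\begin{lemma}\label{Lm:Terms}
For all $x,y_1,\dots,y_n\in C$,
\[
q_n(x,y_1,\dots,y_n)=x+(1-\omega)f_n(\pi(x),\pi(y_1),\dots,\pi(y_n)).
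\]
\end{lemma}

\begin{proof}
The elements of $C$ have order $30$, so $U_n$ acts on $C$ as conjugation by the element $u_n\in E$ given by $u_0=x^{15}$ and $u_n=u_{n-1}(u_{n-1})^{y_n^6}$.

For $u=(\alpha,\beta,z)\in E$, call $w_u(i,j)=\alpha_{ij}\beta_{ij}$ the \emph{weight} of $u$ at $(i,j)$. Since the characteristic is $2$,
\[
u^2=\Bigl(0,\,0,\,\sum_{(i,j)}w_u(i,j)\Bigr).
\]
Weights are invariant under conjugation by $E$ and by $A$. For $\sigma\in B$ we have $w_{u^\sigma}(i^\sigma,j^\sigma)=\lambda(\sigma)w_u(i,j)$ and $i^\sigma-j^\sigma=\lambda(\sigma)(i-j)$. If $x=\zeta^g$, then $u_0=v^g$. Hence the weight of $u_0$ is $i-j$ on $O_{\pi(x)}$ and zero elsewhere.

Now let $y\in C$ and $c=\pi(y)$. By \eqref{Eq:Base}, $y^6\in\delta_cE$, so the first two components of $uu^{y^6}$ are $\alpha(1+\delta_c)$ and $(1+\delta_c^{-1})\beta$. Passing from $u$ to $uu^{y^6}$ thus multiplies the weight at $(i,j)$ by $\eta$ if $c\in\{i,j\}$, and by $0$ otherwise. Therefore $u_n^2=(0,0,f_n(\pi(x),\pi(y_1),\dots,\pi(y_n)))$, and we finish by \eqref{Eq:Shift}.
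\end{proof}

For a finite set $I$, define a relation on $C^I$ by declaring $(x_t)_{t\in I}\sim(x_t+z_t)_{t\in I}$ whenever $\sum_t z_t=0$. By \eqref{Eq:Central}, this is a congruence.

\begin{construction}\label{Co:Main}
Let
\[
Q^*=\{(x,x')\in C^2:\pi(x)=\pi(x')\}/\!\sim.
\]
For $n\ge1$ and $I=\F_2^n$, let
\[
Q_n=\{(x_t)\in C^{I}:\text{the mapping }I\to P,\ t\mapsto\pi(x_t)\text{ is affine over }\F_2\}/\!\sim.
\]
\end{construction}

The sets in braces are subquandles, since the operation of $P$ is $\F_2$-linear. Hence $Q^*$ and all $Q_n$ are finite latin quandles in $\var C$, and
\[
|Q^*|=\frac{|C|^2}{4\cdot16}=2^{166}\cdot5^4.
\]

\begin{lemma}\label{Lm:Identities}
An identity $r\approx s$ in $k$ variables holds in $Q^*$ if and only if there is a function $f:P^k\to\K$ such that $r(\mathbf x)=s(\mathbf x)+f(\pi(\mathbf x))$ for all $\mathbf x\in C^k$.
\end{lemma}

\begin{proof}
The identity holds in $Q^*$ precisely when, for all $\mathbf x,\mathbf x'\in C^k$ with $\pi(\mathbf x)=\pi(\mathbf x')$, there are $z,z'\in\K$ with $r(\mathbf x)=s(\mathbf x)+z$, $r(\mathbf x')=s(\mathbf x')+z'$ and $z+z'=0$. The elements $z$, $z'$ are unique, and the last condition means that $z=z'$.
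\end{proof}

\begin{theorem}\label{Th:Main}
Let $k\ge1$ and $n>2k$. The finite latin quandle $Q_n$ satisfies all identities of $Q^*$ in at most $k$ variables, but $Q_n\notin\var{Q^*}$. Hence the identities of the finite latin quandle $Q^*$ have no basis in finitely many variables. In particular, $Q^*$ is not finitely based.
\end{theorem}

\begin{proof}
Let $r\approx s$ be an identity of $Q^*$ in $k$ variables, with $f$ as in Lemma \ref{Lm:Identities}. A $k$-tuple of elements of $Q_n$ is represented by a family $\mathbf x_t\in C^k$, $t\in\F_2^n$, such that $t\mapsto\pi(\mathbf x_t)$ is an affine mapping into $P^k\simeq\F_2^{2k}$. As $n>2k$, all fibers of this mapping have even size. Thus $\sum_tf(\pi(\mathbf x_t))=0$, and $r\approx s$ holds in $Q_n$.

By Lemmas \ref{Lm:Terms} and \ref{Lm:Identities}, $Q^*$ satisfies
\begin{equation}\label{Eq:Law}
q_n(x,y_1,\dots,y_n)\approx x.
\end{equation}
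To refute this identity in $Q_n$, put $x_t=\zeta$ for every $t=(t_1,\dots,t_n)$, and choose $y_{l,t}\in C$ with $\pi(y_{l,t})=t_l\in\F_2\subseteq P$ for $1\le l\le n$. These families represent elements of $Q_n$. In the coordinate $t$, the two sides of \eqref{Eq:Law} differ by $(1-\omega)f_n(0,t_1,\dots,t_n)$. We have
\[
O_0=\{(1,\omega),\,(\omega,\omega^2),\,(\omega^2,1)\},
\]
so $f_n(0,t_1,\dots,t_n)=0$ as soon as some $t_l$ is zero, whereas
\[
f_n(0,1,\dots,1)=\eta^n\bigl((1-\omega)+(\omega^2-1)\bigr)=\eta^n.
\]
The differences add up to $(1-\omega)\eta^n\ne0$, and \eqref{Eq:Law} fails in $Q_n$.
\end{proof}

The variety generated by a finite group has only finitely many subvarieties \cite{OP}. This also fails for latin quandles.

\begin{corollary}
The variety $\var C$ contains an infinite descending chain of subvarieties.
\end{corollary}

\begin{proof}
Consider the subvarieties of $\var C$ defined by the identities of $Q^*$ in at most $k$ variables, $k\ge 1$. They descend to $\var{Q^*}$, and none of them equals $\var{Q^*}$.
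\end{proof}

\section{A finite basis in the coprime case}\label{Sc:Positive}

\begin{theorem}\label{Th:Positive}
Let $Q$ be a finite latin quandle of type $n$, and let $e\in Q$. If $n$ is coprime to $|\dis Q_e|$, then $Q$ is finitely based.
\end{theorem}

We rely on two published results. The first one depends on the classification of finite simple groups.
\begin{itemize}
\item[(S)] The group $\rmlt Q$ of a finite latin quandle is solvable \cite[Theorem 1.4]{Ste}.
\item[(V)] For every finite group $G_0$ there are numbers $m$, $c$ such that, in every finite group from $\var{G_0}$, chief factors have order at most $m$ and nilpotent subgroups have class at most $c$, see \cite{KN} or \cite[Chapter 5]{Neu}.
\end{itemize}

\subsection{Quandles that satisfy the identities of $Q$ in $k$ variables}

In this subsection, $Q$ is any finite latin quandle of type $n$. Take $m$, $c$ as in (V) for $G_0=\rmlt Q$. By (S), there is a series
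\[
\dis Q=K_0>K_1>\dots>K_d=1
\]
of normal subgroups of $G_0$ such that each $K_i/K_{i+1}$ is an elementary abelian $p_i$-group. Let $h_i$ be an integer polynomial that reduces modulo $p_i$ to the minimal polynomial of a right translation acting on $K_i/K_{i+1}$. The choice of the translation is immaterial, as they are all conjugate.

For $k\ge3$, let $\W_k$ be the variety defined by the identities of $Q$ in at most $k$ variables. It is finitely based by Birkhoff's theorem \cite{Bir}. Its members are latin quandles with $R_x^n=1$, and its $k$-generated members lie in $\var Q$.

Let $Y\in\W_k$, $G=\rmlt Y$ and $D=\dis Y$. \emph{Bounded} will mean bounded in terms of $Q$ only. An element or a subgroup of $G$ is \emph{small} if it lies in a subgroup generated by a bounded number of right translations. Only finitely many bounds occur in the arguments below, none of them depends on $k$, and we take $k$ larger than all of them.

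A group relation satisfied by all $l$-tuples of right translations of $Q$ amounts to an identity in $l+1$ variables, so it holds for $Y$ if $l<k$. Hence small subgroups of $G$ are finite groups in $\var{G_0}$, and (V) applies to them.

Conjugates of small elements are small, and boundedly many small elements generate a small subgroup. If $N$ is generated by small elements, then a subgroup of bounded index in $N$ has a transversal of small elements, and it is generated by small elements by Schreier's lemma. Also, if an orbit of $N$ has more than $b$ points, then more than $b$ of them are reached from a given one by words of length at most $b$ in the generators.

\begin{lemma}\label{Lm:Series}
There is a series $D=N_0\ge N_1\ge\dots\ge N_d=1$ of normal subgroups of $G$, each generated by small elements, such that $N_i/N_{i+1}$ is abelian and is annihilated by $p_i$ and by $h_i(R_x)$ for every $x\in Y$.
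\end{lemma}

\begin{proof}
For $h=\sum_j a_jt^j$ write $u^{h(g)}=\prod_j(u^{g^j})^{a_j}$, in a fixed order. Put $\Delta_0=\{R_x^{-1}R_y:x,y\in Y\}$ and
\[
\Delta_{i+1}=\{[u,u'],\ u^{p_i},\ u^{h_i(R_x)}:u,u'\in\Delta_i,\ x\in Y\}.
\]
Each $\Delta_i$ is closed under conjugation in $G$, and it is the set of values on right translations of finitely many words that do not depend on $Y$. For $Y=Q$ we have $\Delta_i\subseteq K_i$ by induction. Hence $\Delta_d=\{1\}$ for $Q$, and so for $Y$. Take $N_i=\gen{\Delta_i}$.
\end{proof}

In particular, $G$ is solvable of bounded exponent. Recall that a finite algebra is \emph{inherently nonfinitely based} if it belongs to no finitely based locally finite variety.

\begin{proposition}\label{Pr:Inherent}
For large $k$, the variety $\W_k$ is locally finite. Thus no finite latin quandle is inherently nonfinitely based.
\end{proposition}

\begin{proof}
If $Y$ is finitely generated, then so is $G$. Being solvable of finite exponent, $G$ is finite, and it is transitive on $Y$.
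\end{proof}

From now on $Y$ is finite. We transfer the bounds (V) from small subgroups to $D$.

\begin{lemma}\label{Lm:Class}
The Sylow subgroups of $D$ have class at most $c$.
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $D$, let $p_i=p$, and let $u$ be a small generator of $N_i$. The $p$-part of $u$ is congruent to $u$ modulo $N_{i+1}$. Since $S\cap N_i$ is a Sylow subgroup of $N_i=(S\cap N_i)N_{i+1}$, this $p$-part has an $N_{i+1}$-conjugate in $S$. Thus small elements of $S\cap N_i$ generate $S\cap N_i$ modulo $S\cap N_{i+1}$, and $S$ is generated by small elements. Any $c+1$ of them generate a small $p$-group, which has class at most $c$. So all commutators of weight $c+1$ in the generators of $S$ vanish.
\end{proof}

\begin{lemma}\label{Lm:Chief}
The chief factors of $G$ below $D$ have bounded order.
\end{lemma}

\begin{proof}
It suffices to consider a composition factor $M$ of the $G$-module $N_i/N_{i+1}$. Put $b=m!$. We first observe:
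\begin{equation}\label{Eq:Small}
\text{a small subgroup $S$ acts on each $S$-composition factor of $M$ as a group of order $\le b$.}
\end{equation}
Indeed, such a factor occurs in the $S$-submodule of $N_i/N_{i+1}$ generated by a single small generator $u$. It is then a chief factor of the small group $\gen{S,u}$, so it has at most $m$ elements.

We now work in $\overline G=G/C_G(M)$, calling the images of small elements and subgroups small, and prove by downward induction that each $\overline N_j$ has bounded order. This will bound $|\overline G|\le n|\overline N_0|$, and hence $|M|$.

Suppose that $|\overline N_{j+1}|$ is bounded, and let $N$ be the centralizer of $\overline N_{j+1}$ in $\overline N_j$. Then $N$ is normal in $\overline G$, nilpotent of class at most $2$, of bounded index in $\overline N_j$, and generated by small elements. Let $M_1$ be an irreducible $N$-submodule of $M$, and let $J$ be its kernel in $N$. The $\overline G$-conjugates of $J$ intersect trivially, because $M$ is faithful and irreducible. So it is enough to bound $|N:J|$ and the number of these conjugates.

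By Schur's lemma, the center $Z$ of $N/J$ is cyclic, hence of bounded order, and its nontrivial elements fix no nonzero vector of $M_1$. Suppose that $Z$ has more than $b$ cosets in $N/J$. Choose small elements of $N$ representing $b+1$ of them. For any two of these, choose a small generator of $N$ that does not commute with their quotient modulo $J$. The chosen elements generate a small subgroup whose image $S_1$ in $N/J$ satisfies $|S_1:Z(S_1)|>b$. The kernel of $S_1$ on an irreducible $S_1$-submodule of $M_1$ meets $Z$ trivially. As $S_1'\le Z$, this kernel is central in $S_1$, contrary to \eqref{Eq:Small}. Hence $|N:J|$ is bounded, and $J$ is generated by small elements.

Suppose that $J$ has more than $b$ conjugates. Choose small elements $g_0,\dots,g_b$ with distinct $J^{g_l}$. There is a small subgroup $S$ that contains all $g_l$ and a transversal of $J$ in $N$, and for which the subgroups $S\cap J^{g_l}=(S\cap J)^{g_l}$ are distinct. Then $M_1$ is an irreducible module for the normal subgroup $S\cap N$ of $S$, with kernel $S\cap J$. It occurs in some $S$-composition factor $M'$ of $M$. Its conjugates by the $g_l$ have distinct kernels. By Clifford's theorem, $M'$ has more than $b$ homogeneous components for $S\cap N$, and $S$ permutes them transitively. This again contradicts \eqref{Eq:Small}.
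\end{proof}

\subsection{Proof of Theorem \ref{Th:Positive}}

Assume now that $n$ is coprime to $|\dis Q_e|$. The assumption enters only through the following lemma.

\begin{lemma}\label{Lm:Supplement}
Let $F\le D$ be a normal $p$-subgroup of $G$, and let $G=LF$ for a subgroup $L$. Then $L$ contains a right translation of $Y$.
\end{lemma}

\begin{proof}
We first claim that $h_i(1)\not\equiv0\pmod{p_i}$ whenever $p_i$ divides $n$. Working in $Q$, let $u\in K_i$ be fixed by $R_e$ modulo $K_{i+1}$, and put $x=e^u$. The orbit $O=e^{K_{i+1}}$ is a finite subquandle, so $L_e$ maps it onto itself. From $R_x=R_e^{\,u}\in R_eK_{i+1}$ we get $e\cdot x\in O$, hence $x\in O$. Thus $u\in\dis Q_eK_{i+1}$, and coprimality forces $u\in K_{i+1}$. So $1$ is not an eigenvalue of $R_e$ on $K_i/K_{i+1}$, as claimed.

Now take $y\in Y$ and $g\in L\cap R_yF$. If $p$ divides $n$, the claim and Lemma \ref{Lm:Series} give $C_F(R_y)=1$. Then $R_yF$ is a single $F$-conjugacy class, and $g$ is a right translation. If $p$ does not divide $n$, the $p'$-part of $g$ lies in $R_yF$, and it is $F$-conjugate to $R_y$ by the Schur--Zassenhaus theorem applied to $\gen{R_y}F$.
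\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Positive}]
We show that $\W_k=\var Q$ for large $k$. Otherwise, by Proposition \ref{Pr:Inherent}, there is a finite $Y\in\W_k$ outside $\var Q$, and we choose one of least order. Some identity $r\approx s$ of $Q$ fails in $Y$, but holds in all its proper subquandles and quotients.

The Fitting subgroup $F$ of $D$ is a $p$-group for some prime $p$. Indeed, the orbits of any normal subgroup of $G$ form a congruence of $Y$. If $u$, $u'$ lie in different Sylow subgroups of $F$ and $x^u=x^{u'}$, then $u$, being a power of $uu'^{-1}$, fixes $x$. Two nontrivial Sylow subgroups of $F$ would therefore embed $Y$ into a product of two proper quotients.

Let $\Phi=F\cap\Phi(G)$, where $\Phi(G)$ is the Frattini subgroup. By Gasch\"utz's theorems \cite[III.3--III.4]{Hup},
\[
F/\Phi=M_1/\Phi\times\dots\times M_l/\Phi
\]
is a direct product of minimal normal subgroups of $G/\Phi$, it has a complement $L/\Phi$ in $G/\Phi$, and it is the Fitting subgroup of the solvable group $D/\Phi$, so that $C_D(F/\Phi)=F$. By Lemma \ref{Lm:Supplement}, $R_y\in L$ for some $y\in Y$. For $J\subseteq I=\{1,\dots,l\}$, let $L_J$ be the product of $L$ and the groups $M_j$, $j\in J$. The right translations by the elements of $Y_J=y^{L_J}$ lie in $L_J$. Hence $Y_J$ is a subquandle, and it is proper if $J\ne I$.

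We claim that $l\le c$. Suppose that $l>c$, and let $\mathbf x=(x_1,x_2,\dots)$ be a tuple with $r(\mathbf x)\ne s(\mathbf x)$. Write
\[
x_i=y^{g_im_{i1}\cdots m_{il}},\qquad g_i\in L,\ m_{ij}\in M_j.
\]
Let $\mathbf x_J$ be the tuple in $Y_J$ obtained by omitting all $m_{ij}$ with $j\notin J$, and put $w_J=R_{r(\mathbf x_J)}R_{s(\mathbf x_J)}^{-1}$. Then $w_J=1$ for $J\ne I$, while $w_I\ne1$ because $Y$ is latin. The element $w_I$ is a group word in $R_y$, $g_i$ and $m_{ij}$, and $w_J$ arises from it by the same omissions. Collecting the letters from $L$ on one side and using $w_\emptyset=1$, we obtain
\[
w_I=u_1u_2\cdots u_h,\qquad u_\nu\in M_{j(\nu)},
\]
in such a way that each $w_J$ is the subproduct of the factors with $j(\nu)\in J$.

In the free group on the symbols $u_\nu$, let $\partial_j$ be the endomorphism that deletes the symbols with $j(\nu)=j$. Define
\[
W_0=u_1\cdots u_h,\qquad W_j=W_{j-1}\,\partial_j(W_{j-1})^{-1}.
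\]
The $\partial_j$ are commuting idempotents, so they all kill $W_l$. Every nonconstant monomial in the Magnus expansion of $W_l$ thus has degree at least $l$, and $W_l$ lies in the $l$th term of the lower central series. By Lemma \ref{Lm:Class}, its value in $F$ is trivial. But this value is $w_I$ multiplied by elements $w_J^{\pm1}$ with $J\ne I$, so it equals $w_I$. This contradiction proves the claim.

Lemma \ref{Lm:Chief} now bounds $|F/\Phi|$. Since $D/F$ acts faithfully on $F/\Phi$ and $|G:D|\le n$, the order of $G/\Phi$ is bounded. As $\Phi\le\Phi(G)$, the group $G$ is generated by the right translations by boundedly many elements of $Y$. The subquandle generated by these elements is $G$-invariant, so it equals $Y$. Hence $Y$ is $k$-generated and lies in $\var Q$, a contradiction.
\end{proof}

\begin{corollary}\label{Cr:Positive}
A finite latin quandle $Q$ is finitely based in each of the following cases:
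\begin{enumerate}
\item[(i)] $Q$ is principal.
\item[(ii)] The type of $Q$ is coprime to $|Q|$.
\item[(iii)] The type of $Q$ is a prime power.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. For (ii), we show that a prime $p$ not dividing $|Q|$ does not divide $|\dis Q|$. The stabilizer $\dis Q_e$ contains a Sylow $p$-subgroup of $\dis Q$, which is therefore centralized by $R_e$. So $R_e$ and all its conjugates centralize every $p$-chief factor of $\rmlt Q$, and $\rmlt Q$ has a normal $p$-complement. The quotient is a $p$-group generated by one conjugacy class, hence cyclic. All right translations have the same image in it, so $\dis Q$ lies in the $p$-complement.

For (iii), note that $e$ is the only fixed point of $R_e$. If the type is a power of $p$, then $|Q|\equiv1\pmod p$, and (ii) applies.
\end{proof}

The identities \eqref{Eq:Law} use both the $2$-part $R_x^{15}$ and the $5$-part $R_y^6$ of a right translation, and both primes divide $|Q^*|$. This leaves the following case undecided.

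\begin{problem}
Is a finite latin quandle finitely based if exactly one prime divides both its type and its order?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bir} G.~Birkhoff, \emph{On the structure of abstract algebras}, Proc. Cambridge Philos. Soc. \textbf{31} (1935), 433--454.

\bibitem{BS} M.~Bonatto and D.~Stanovsk\'y, \emph{Commutator theory for racks and quandles}, J. Math. Soc. Japan \textbf{73} (2021), 41--75.

\bibitem{Bry} R.~M.~Bryant, \emph{The laws of finite pointed groups}, Bull. London Math. Soc. \textbf{14} (1982), 119--123.

\bibitem{Eva} T.~Evans, \emph{Identities and relations in commutative Moufang loops}, J. Algebra \textbf{31} (1974), 508--513.

\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular varieties}, London Math. Soc. Lecture Note Series \textbf{125}, Cambridge University Press, 1987.

\bibitem{HSV} A.~Hulpke, D.~Stanovsk\'y and P.~Vojt\v{e}chovsk\'y, \emph{Connected quandles and transitive groups}, J. Pure Appl. Algebra \textbf{220} (2016), 735--758.

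\bibitem{Hup} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{KM} M.~Kompatscher and P.~Mayr, \emph{Every finite nilpotent loop has a supernilpotent loop as reduct}, arXiv:2409.12484.

\bibitem{KN} L.~G.~Kov\'acs and M.~F.~Newman, \emph{Cross varieties of groups}, Proc. Roy. Soc. London Ser. A \textbf{292} (1966), 530--536.

\bibitem{May} P.~Mayr, \emph{Vaughan--Lee's nilpotent loop of size $12$ is finitely based}, arXiv:2206.06136.

\bibitem{MW} P.~Mayr and P.~Wynne, \emph{Clonoids between modules}, Internat. J. Algebra Comput. \textbf{34} (2024).

\bibitem{Neu} H.~Neumann, \emph{Varieties of groups}, Springer, 1967.

\bibitem{OP} S.~Oates and M.~B.~Powell, \emph{Identical relations in finite groups}, J. Algebra \textbf{1} (1964), 11--39.

\bibitem{Pol} S.~V.~Polin, \emph{Identities of finite algebras}, Siberian Math. J. \textbf{17} (1976), 992--999.

\bibitem{Sta} D.~Stanovsk\'y, \emph{A guide to self-distributive quasigroups, or latin quandles}, Quasigroups Related Systems \textbf{23} (2015), 91--128.

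\bibitem{Ste} A.~Stein, \emph{A conjugacy class as a transversal in a finite group}, J. Algebra \textbf{239} (2001), 365--390.

\bibitem{VL} M.~R.~Vaughan-Lee, \emph{Laws in finite loops}, Algebra Universalis \textbf{9} (1979), 269--280.

\end{thebibliography}

\end{document}
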